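# A short proof of the separation of variables for Gaudin-Calogero systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** *We give a short proof of the theorem of Enriquez, Feigin and Rubtsov on the separation of variables for the $sl(2)$ Gaudin-Calogero system. The two $\mathcal D$-modules in this theorem have the same solutions in every $\mathcal D$-module. They are therefore isomorphic, along the diagonal as well.*

**Introduction.**

In rank two, the geometric Langlands correspondence can be approached through the eigenvalue equations of the quantum Hitchin hamiltonians, or through Drinfeld's Radon transform of the symmetric powers of a local system ([4]). Frenkel observed in [8] that, on a punctured rational curve, the passage from one to the other is Sklyanin's separation of variables ([12]).

On a punctured elliptic curve, the hamiltonians are those of the Gaudin-Calogero system of [6] and [11]. Enriquez, Feigin and Rubtsov proved in [5] that a twisted inverse image of the symmetric power of a second order equation maps to the Radon transform of this system, and that the map is an isomorphism off the diagonal. Their proof has three steps: a long computation of commutators, a comparison of the sheaves of holomorphic solutions, and a determination of the characteristic variety. The last two are written out only in the rational case.

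The closest later work is that of Felder and Schorr ([7], Section 2), who shorten the first step by normal ordering and carry out the second by interpolation. In genus zero, the computation appears as an application of the chain rule in [1]. These arguments use the separated variables as local coordinates at a generic point. To deduce the theorem from them, one must still pass from holomorphic solutions to $\mathcal D$-modules, and construct the map along the diagonal.

In this note we remove both tasks. We keep the normal ordering of [7] and the chain rule of [1], but we treat the change of variables as a finite map, which is never inverted, and we take solutions in an arbitrary $\mathcal D$-module. The theorem then follows from one identity and Abel's theorem, with no genericity assumption and no characteristic variety. The map turns out to be an isomorphism on the diagonal and at the marked points too. In genus zero, such a description along these divisors was anticipated by Stoyanovsky ([13], Section 4.2).

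## 1. The $sl_2$ Gaudin-Calogero system and its Radon transform.

We set up the objects of [5] in additive notation. Let $X=\mathbf C/\Gamma$ be an elliptic curve, let $z_1,\dots,z_N\in\mathbf C$ be distinct modulo $\Gamma$, and let $Z=\sum_\alpha(z_\alpha)$. Let $\theta$ be the odd theta function with $\theta'(0)=1$, and put
$$
\zeta=\frac{\theta'}{\theta},\qquad \wp=-\zeta',\qquad
\sigma_x(z)=\frac{\theta(z+x)}{\theta(z)\theta(x)},\qquad
\Theta(z)=\prod_{\alpha=1}^N\theta(z-z_\alpha).
$$
We shall use the classical identity
$$
\sigma_x(z)\sigma_{-x}(z)=\wp(z)-\wp(x).\tag{1}
$$
The dynamical variable $x$, which is $\ln t^2$ in [5], runs over $S=\mathbf C-\Gamma$. For $x\in\Gamma$ the hamiltonians have poles and the system is not defined.

Fix complex numbers $\lambda_1,\dots,\lambda_N$. On $S\times\mathbf C^N$, with coordinates $(x,t_\alpha)$, consider the $sl_2$-triples
$$
e^{(\alpha)}=t_\alpha^2\partial_{t_\alpha}+2\lambda_\alpha t_\alpha,\qquad
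f^{(\alpha)}=-\partial_{t_\alpha},\qquad
h^{(\alpha)}=2(t_\alpha\partial_{t_\alpha}+\lambda_\alpha).
$$
Put $h_0=\sum_\alpha h^{(\alpha)}$ and
$$
e(z)=\sum_\alpha\sigma_{-x}(z-z_\alpha)e^{(\alpha)},\quad
f(z)=\sum_\alpha\sigma_{x}(z-z_\alpha)f^{(\alpha)},\quad
h(z)=2\partial_x+\sum_\alpha\zeta(z-z_\alpha)h^{(\alpha)},
$$
$$
L(z)=e(z)f(z)+f(z)e(z)+\tfrac12h(z)^2.
$$
(As in [5], the level $k$ is brought to $0$ by conjugation with $\theta(x)^k$.)

Write $\equiv$ for equality modulo the left ideal $\mathcal Dh_0$. Modulo this ideal, $L(z)$ is elliptic in $z$, and the coefficient of its double pole at $z_\alpha$ is the Casimir value $c_\alpha=2\lambda_\alpha(\lambda_\alpha-1)$. The hamiltonians $L_0,\dots,L_N$ are defined by
$$
L(z)\equiv L_0+\sum_{\alpha=1}^NL_\alpha\,\zeta(z-z_\alpha)+\sum_{\alpha=1}^Nc_\alpha\,\wp(z-z_\alpha),
\qquad \sum_{\alpha=1}^NL_\alpha\equiv0 .
$$
Fix complex numbers $\mu_0,\dots,\mu_N$ with $\sum_{\alpha=1}^N\mu_\alpha=0$, and put
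$$
Q(z)=\mu_0+\sum_{\alpha=1}^N\mu_\alpha\,\zeta(z-z_\alpha)+\sum_{\alpha=1}^Nc_\alpha\,\wp(z-z_\alpha).
$$
The functions $\phi_0=1$ and $\phi_a=\zeta(z-z_a)-\zeta(z-z_N)$, $1\le a\le N-1$, form a basis of $H^0(X,\mathcal O(Z))$. With $H_a=L_a-\mu_a$, we have
$$
L(z)-Q(z)\equiv\sum_{a=0}^{N-1}\phi_a(z)H_a.\tag{2}
$$
The $\mathcal D$-module of the system is $\mathcal M=\mathcal D/(\mathcal Dh_0+\sum_a\mathcal DH_a)$.

Its Radon transform is denoted $R(q_1)_*p_1^*p^*\mathcal M_{(\mu_\alpha)}[N]$ in [5], and is taken there to be the homogeneous Fourier transform in the $t_\alpha$. We adopt the same meaning; the final Remark compares it with the direct image along the incidence variety. Denote by a bar the substitution $t_\alpha\mapsto\partial_{u_\alpha}$, $\partial_{t_\alpha}\mapsto-u_\alpha$, so that
$$
\bar f^{(\alpha)}=u_\alpha,\qquad
\bar h^{(\alpha)}=-2(u_\alpha\partial_{u_\alpha}+\nu_\alpha),\qquad \nu_\alpha=1-\lambda_\alpha ,
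$$
and put $\nu=\sum_\alpha\nu_\alpha$. The Radon transform is the analytic $\mathcal D$-module
$$
\overline{\mathcal M}=\mathcal D_Y\Big/\Big(\mathcal D_Y\bar h_0+\sum_a\mathcal D_Y\bar H_a\Big)
\qquad\text{on}\qquad Y=S\times(\mathbf C^N-\{0\}).
$$

## 2. Separation of variables.

For $(x,u)\in Y$, the function $\bar f(z)=\sum_\alpha u_\alpha\sigma_x(z-z_\alpha)$ is a nonzero section of a line bundle of degree $N$ on $X$. Let $\pi(x,u)\in X^{(N)}$ be its divisor of zeroes. By Abel's theorem, $\pi$ is, locally on $S$, a $\mathbf C^\times$-bundle over an open subset of $X^{(N)}$.

Let $\widetilde Y=Y\times_{X^{(N)}}X^N$. The projection $\rho:\widetilde Y\to Y$ is finite and flat, and $Y=\widetilde Y/S_N$. Near any of its points, $\widetilde Y$ has coordinates $(w_1,\dots,w_N,C)$, defined by $\bar f(z)=C\prod_i\theta(z-w_i)/\Theta(z)$. Comparing multipliers and residues, we see that $\rho$ is given by
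$$
x=\sum_\alpha z_\alpha-\sum_iw_i,\qquad
u_\alpha=\frac{C}{\Theta'(z_\alpha)}\prod_{i=1}^N\theta(z_\alpha-w_i).\tag{3}
$$

The separated operator is $D=2\partial_w^2-Q(w)$. Let $\mathcal E=\mathcal D/\mathcal DD$, and let $\mathcal E^{(N)}$ be the $S_N$-invariant part of the direct image of $\mathcal E^{\boxtimes N}$ on $X^{(N)}$. (The text of [5] has the opposite sign for the $\wp$-terms of $D$, and $1+\lambda_\alpha$ for $\nu_\alpha$. Our signs are forced by the value of $c_\alpha$, and agree with [7].)

The inverse image of $\mathcal E^{(N)}$ is twisted in [5] by $C^\nu$ along the fibers of $\pi$, and by a $GL(1)$-connection along the curve. Together, these twists are the conjugation by $\prod_\alpha u_\alpha^{\nu_\alpha}$. It replaces $C\partial_C$ by $C\partial_C+\nu$, and $\partial_{w_i}$ by
$$
\nabla_i=\partial_{w_i}+\sum_\alpha\nu_\alpha\,\zeta(w_i-z_\alpha).
$$
Since $2\nu_\alpha(\nu_\alpha-1)=c_\alpha$, the operator $2\nabla_i^2-Q(w_i)$ has at most simple poles. So
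$$
D_i=\Theta(w_i)\big(2\nabla_i^2-Q(w_i)\big)
$$
is holomorphic, and we use it to extend the twisted equation to the marked points. Put
$$
\mathcal N=\mathcal D_{\widetilde Y}\Big/\Big(\mathcal D_{\widetilde Y}(C\partial_C+\nu)+\sum_i\mathcal D_{\widetilde Y}D_i\Big).
$$
This does not depend on the lifts of the $w_i$ to $\mathbf C$: a change of lifts multiplies $\Theta(w_i)$ by a unit, and adds to $\nabla_i$ a constant multiple of $C\partial_C+\nu$. By base change along the smooth map $\pi$, the twisted inverse image is
$$
\pi^*\mathcal E^{(N)}=(\rho_+\mathcal N)^{S_N},
$$
where $\rho_+$ is the direct image of $\mathcal D$-modules.

We use one general fact, the adjunction formula ([10], Theorem 4.33; in the algebraic setting, [9], Corollary 2.7.3). Let $\rho$ be a finite flat map of complex manifolds, $\mathcal N$ a coherent $\mathcal D$-module with a good filtration on its source, and $\mathcal F$ any $\mathcal D$-module on its target. Then, functorially,
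$$
\operatorname{Hom}_{\mathcal D}(\rho_+\mathcal N,\mathcal F)=\operatorname{Hom}_{\mathcal D}(\mathcal N,\rho^*\mathcal F).\tag{4}
$$
Here $\rho^*\mathcal F$ is the inverse image as an $\mathcal O$-module, on which vector fields act by the chain rule.

The following statement contains the theorem of [5] (the Proposition of its Section 2).

**Proposition.—** *For all $(\lambda_\alpha)$ and $(\mu_\alpha)$ as above, there is a canonical isomorphism of $\mathcal D$-modules from the twisted inverse image $\pi^*\mathcal E^{(N)}$ to the Radon transform $\overline{\mathcal M}$, over the whole of $Y$.*

**Proof.** Let $\mathcal F$ be any $\mathcal D_Y$-module. A morphism $\overline{\mathcal M}\to\mathcal F$ is a section $\psi$ of $\mathcal F$ such that
$$
\bar h_0\psi=0,\qquad \bar H_a\psi=0\quad(0\le a\le N-1).\tag{5}
$$
The $S_N$-invariant sections of $\rho^*\mathcal F$ are the sections of $\mathcal F$. So, by (4), a morphism $\pi^*\mathcal E^{(N)}\to\mathcal F$ is a section $\psi$ of $\mathcal F$ such that
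$$
(C\partial_C+\nu)\rho^*\psi=0,\qquad D_i\,\rho^*\psi=0\quad(1\le i\le N).\tag{6}
$$
By Yoneda's lemma, it suffices to show that (5) and (6) are equivalent. Their first equations agree, since (3) gives $(C\partial_C+\nu)\rho^*\psi=-\frac12\rho^*(\bar h_0\psi)$. Assume then that $\bar h_0\psi=0$. We claim that
$$
D_i\,\rho^*\psi=\sum_{a=0}^{N-1}(\Theta\phi_a)(w_i)\;\rho^*(\bar H_a\psi).\tag{7}
$$

It is enough to check (7) for the generator of $\mathcal P=\mathcal D_Y/\mathcal D_Y\bar h_0$. This module is locally free over $\mathcal O_Y$, because the Euler field does not vanish on $Y$. We may therefore compute away from the poles $w_i=z_\alpha$. Put
$$
v(z)=-\tfrac12\bar h(z)=-\partial_x+\sum_\alpha\zeta(z-z_\alpha)(u_\alpha\partial_{u_\alpha}+\nu_\alpha).
$$
By (3), $\partial x/\partial w_i=-1$ and $\partial u_\alpha/\partial w_i=\zeta(w_i-z_\alpha)u_\alpha$. Applying the chain rule twice, we get
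$$
\nabla_i\,\rho^*\psi=\big[v(z)\psi\big]_{z=w_i},\qquad
\nabla_i^2\,\rho^*\psi=\big[\big(v(z)^2+v'(z)\big)\psi\big]_{z=w_i},
$$
where $w_i$ is substituted for $z$ in the coefficients, written on the left. On the other hand, (1) gives
$$
[\bar e(z),\bar f(z)]=\sum_\alpha\big(\wp(z-z_\alpha)-\wp(x)\big)\bar h^{(\alpha)}=2v'(z)-\wp(x)\bar h_0,
$$
so that
$$
\bar L(z)\psi=2\big(v(z)^2+v'(z)\big)\psi+2\bar f(z)\bar e(z)\psi .
$$
The function $\bar f(z)$ vanishes at $z=w_i$. Hence $2\nabla_i^2\rho^*\psi=[\bar L(z)\psi]_{z=w_i}$, and (7) follows from (2).

By (7), (5) implies (6). For the converse, let $y\in Y$ and $W=\pi(y)$. The functions symmetric in $w_2,\dots,w_N$ form a direct summand $\mathcal A$ of $\rho_*\mathcal O_{\widetilde Y}$, by averaging. They are the functions on the universal divisor, so $\mathcal A$ is locally free of rank $N$, with fiber $\mathcal O_W$ at $y$.

A linear combination of the $\Theta\phi_a$ which vanishes on the divisor $W$ defines a section of $\mathcal O(Z-W)$. This bundle has degree $0$, and it is nontrivial by Abel's theorem, since $x\notin\Gamma$. So the combination is zero, and the $(\Theta\phi_a)(w_1)$ form a basis of $\mathcal A$ near $y$. Thus
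$$
\bigoplus_a\,(\Theta\phi_a)(w_1)\otimes\mathcal F=\mathcal A\otimes\mathcal F\subset\rho_*\rho^*\mathcal F .
$$
By (7), the equation $D_1\rho^*\psi=0$ now forces $\bar H_a\psi=0$ for every $a$. ∎

The proof presents both modules as the quotient of $\mathcal D_Y$ by one and the same left ideal. The isomorphism is therefore compatible with the translations of $x$ by periods (accompanied by the rescalings of the $u_\alpha$ which preserve $\pi$), and descends to the moduli space of [5].

## Remark.

The passage from the Radon to the Fourier transform is classical ([2], [3]) and is taken for granted in [5], but the two may differ by terms constant in $u$. The following complement is not needed for the Proposition. *If $\nu$ is a positive integer, then $\overline{\mathcal M}$ is, up to a shift, the direct image along the incidence variety $\sum_\alpha u_\alpha t_\alpha=0$, divided by the dilations of the $t_\alpha$.* This covers all dominant weights ($-2\lambda_\alpha\in\mathbf Z_{\ge0}$) for which the twisting line bundle exists ($\sum_\alpha\lambda_\alpha\in\mathbf Z$).

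To see this, regard $\overline{\mathcal M}$ and $\mathcal P$ as modules on all of $S\times\mathbf C^N$, algebraic in $u$. The $\delta$-module of the incidence variety is the direct image, along $s\in\mathbf C$, of the exponential module $\exp(s\sum_\alpha u_\alpha t_\alpha)$. By base change, the transform in question is obtained by pulling $\overline{\mathcal M}$ back under $(x,u,s)\mapsto(x,su)$ and taking the direct image along $[\mathbf C/\mathbf C^\times]$. The open orbit $s\ne0$ contributes $\overline{\mathcal M}$. It remains to show that the derived restriction of $\overline{\mathcal M}$ to $u=0$ vanishes.

That of $\mathcal P$ vanishes, since right multiplication by $\bar h_0$ acts by $-2(d+\nu)\neq0$ on the part of degree $d$ of $\mathcal D/\sum_\alpha u_\alpha\mathcal D=\mathcal D_S[\partial_u]$. The $\bar H_a$ commute with $\bar h_0$, and with each other modulo $\mathcal D\bar h_0$ ([6], [11]; see [7], Theorem 2.1). They define a Koszul complex whose terms are sums of copies of $\mathcal P$, and we need only check that it resolves $\overline{\mathcal M}$. This holds if the symbols of $\bar h_0$ and the $\bar H_a$ form a regular sequence, that is, if their zero set has dimension $N+1$.

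Let $\xi$ be a covector in this set; it annihilates the symbol of $\bar L(z)$. Over $u=0$, this symbol is $2\xi(\partial_x)^2$, so $\xi$ is conormal to $\{u=0\}$. Over $Y$, the covector $\xi$ vanishes on the Euler field and, by (7), on the image of $\partial_{w_i}$ for each unmarked $w_i$. So it is conormal to the stratum on which the coincidences among the $w_i$ and the $z_\alpha$ are fixed. These conormal bundles have dimension $N+1$, which proves the assertion.

The condition on $\nu$ cannot be dropped. For $N=1$, the incidence variety is $t_1=0$, and $\mathcal M$ is the exterior product of a Lamé module with $\mathcal D/\mathcal D(t_1\partial_{t_1}+\lambda_1)$. Unless $\nu=1-\lambda_1$ is a positive integer, $t_1$ acts bijectively on the second factor, and the direct image along the incidence variety is zero. For arbitrary weights, the theorem of [5] must therefore be read with the Fourier form of the transform, which is the form used in its proof.

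## References

[1] F. Ambrosino, J. Teschner, *Analytic Langlands correspondence from separation of variables,* preprint arXiv:2510.06991.

[2] J.-L. Brylinski, *Transformations canoniques, dualité projective, théorie de Lefschetz, transformations de Fourier et sommes trigonométriques,* Astérisque 140-141 (1986), 3-134.

[3] A. D'Agnolo, M. Eastwood, *Radon and Fourier transforms for $\mathcal D$-modules,* Adv. Math. 180 (2003), 452-485.

[4] V.G. Drinfeld, *Two-dimensional $\ell$-adic representations of the fundamental group of a curve over a finite field and automorphic forms on $GL(2)$,* Amer. J. Math. 105 (1983), 85-114.

[5] B. Enriquez, B. Feigin, V. Rubtsov, *Separation of variables for Gaudin-Calogero systems,* Compositio Math. 110 (1998), 1-16 (q-alg/9605030).

[6] B. Enriquez, V. Rubtsov, *Hitchin systems, higher Gaudin operators and $r$-matrices,* Math. Res. Lett. 3 (1996), 343-357.

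[7] G. Felder, A. Schorr, *Separation of variables for quantum integrable systems on elliptic curves,* J. Phys. A 32 (1999), 8001-8022 (math/9905072).

[8] E. Frenkel, *Affine algebras, Langlands duality and Bethe ansatz,* Proc. ICMP-94, International Press (1995), 606-642 (q-alg/9506003).

[9] R. Hotta, K. Takeuchi, T. Tanisaki, *$D$-modules, perverse sheaves, and representation theory,* Progr. Math. 236, Birkhäuser (2008).

[10] M. Kashiwara, *$D$-modules and microlocal calculus,* Transl. Math. Monogr. 217, Amer. Math. Soc. (2003).

[11] N. Nekrasov, *Holomorphic bundles and many-body systems,* Commun. Math. Phys. 180 (1996), 587-603.

[12] E.K. Sklyanin, *Separation of variables in the Gaudin model,* J. Sov. Math. 47 (1989), 2473-2488.

[13] A. Stoyanovsky, *A relation between the Knizhnik-Zamolodchikov and Belavin-Polyakov-Zamolodchikov systems of partial differential equations,* preprint math-ph/0012013.
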